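\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\gb}{\nabla}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dtau}{\;\mathrm{d}\tau}
\newcommand{\dA}{\;\mathrm{d}A}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{{\boldsymbol{v}}}
\newcommand{\wb}{\bar\omega}
\newcommand{\wt}{\tilde\omega}
\newcommand{\dphii}{\dy_\phi^{-1}}

\begin{document}

\title[Zonal Flow on a Rotating Sphere]%
{A short proof that viscous flow\\ on a rapidly rotating sphere becomes zonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier--Stokes equations, rotating sphere, zonal flow, pseudomomentum}
\subjclass[2020]{Primary: 35B40, 35Q30, 35R01, 76D05}


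\begin{abstract}
We give an elementary proof of Wirosoetisno's theorem
[2015, DCDS-B 20:1251--1259] that, for the forced Navier--Stokes equations
on a sphere with rotation rate $1/\eps$, the non-zonal enstrophy is
eventually at most $\eps M$.
After an explicit correction of size $\eps$, this enstrophy obeys an exact
balance law whose source is itself of size $\eps$, and Gronwall's
inequality finishes the proof.
No triad coefficients, resonance analysis or oscillatory sums are needed.
\end{abstract}

\maketitle

% ===========================================================================

\section{Introduction}\label{s:intro}

Consider a viscous incompressible fluid covering the unit sphere $S^2$,
which spins about its polar axis at the rate $1/\eps$.
In the co-rotating frame, the velocity obeys
\begin{equation}\label{q:vel}
   \dy_t\vb + \gb_{\!\vb}\vb + \frac{2z}{\eps}\,\vb^\perp + \gb p
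	= \mu\Delta\vb + f_\vb,
   \qquad \textrm{div}\,\vb = 0.
\end{equation}
Here $z=\cos\theta$ with $\theta$ the colatitude, $\vb^\perp$ is $\vb$ after
an anticlockwise quarter turn, $\Delta$ is the Hodge Laplacian and $\mu>0$.
Wirosoetisno \cite[Theorem~1]{dw:sphere} proved that for small $\eps$ the flow
ends up nearly independent of the longitude $\phi$.
His proof, like its $\beta$-plane predecessor \cite{mah-dw:beta}, expands the
solution in Rossby waves, controls near-resonant triads by an identity between
their coefficients (derived on the sphere from $3j$ symbols), integrates two
oscillatory sums by parts in time, and estimates the resulting terms
one by one.
These results have since been applied to determining modes \cite{miyajima:th}
and to attractor dimensions \cite{fkm:24};
for the inviscid problem, see \cite{shepherd:87,cheng-mahalov:13}.

The purpose of this note is to derive the same theorem, under the same
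hypotheses, from a single identity, \eqref{q:main} below, for a corrected
enstrophy.
The correction is not new: its two terms are, up to constant factors, the
endpoint terms of the integrations by parts in \cite{dw:sphere}.
Its cubic term also occurs in the expansion of the classical pseudomomentum
\cite{taylor:15,held:85,shepherd:87}, and correcting an energy by a cubic
term is a familiar variant \cite{hitw:15} of the normal form method
\cite{shatah:85}.
Our contribution is to write the correction down at the outset, in physical
space.
The property required of it can then be read off from its derivative, and
one bound on that derivative replaces the term-by-term estimates.

We work with the vorticity $\omega=\textrm{curl}\,\vb$, the streamfunction
$\psi=\Delta^{-1}\omega$ and the forcing $f=\textrm{curl}\,f_\vb$, all of
mean zero.
The curl of \eqref{q:vel} is
\begin{equation}\label{q:vort}
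   \dy_t\omega + \frac2\eps\,\dy_\phi\psi = R,
   \qquad\textrm{where}\quad
   R := \mu\Delta\omega + f - \dy(\psi,\omega).
\end{equation}
In the coordinates $(\phi,z)$, the area element is
$\mathrm{d}A=\mathrm{d}\phi\,\mathrm{d}z$ and the Jacobian is
\begin{equation}\label{q:jac}
   \dy(u,v) = \dy_\phi u\,\dy_z v - \dy_z u\,\dy_\phi v.
\end{equation}
We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of
$L^2(S^2)$, and $|u|_{H^s}:=|(-\Delta)^{s/2}u|$.
By Stokes' theorem, $(\dy(u,v),w)$ changes sign when any two of $u$, $v$, $w$
are exchanged.
Since $\dy_\phi$ is skew and commutes with $\Delta$, the Coriolis term
$\dy_\phi\psi$ is orthogonal to $\omega$ and to $\Delta^2\omega$.
For functions of mean zero we have the Poincar\'e inequality
$2|u|^2\le|\gb u|^2$ and the Sobolev inequalities
\begin{equation}\label{q:sob}
   |\gb^k u|_{L^4} \le c\,|u|_{H^{k+1/2}} \qquad (k=1,2),
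\end{equation}
where $\gb$ is the covariant derivative and $c$ denotes absolute constants.
In particular,
\begin{equation}\label{q:jacbd}
   |\dy(u,v)| \le |\gb u|_{L^4}|\gb v|_{L^4} \le c\,|\Delta u|\,|\Delta v|.
\end{equation}

Throughout, $\omega(0)\in L^2$ and
$f\in L^2_{\textrm{loc}}([0,\infty);H^{-1})$.
It is classical (see \cite{ilin-filatov:89,cao-rammaha-titi:99} for the sphere
and \cite{temam:iddsmp} for the general method) that \eqref{q:vort} has a
unique global solution, and that its Galerkin approximations in eigenfunctions
of $\Delta$ converge to it weakly in $L^2$ at each time and weakly in
$L^2_{\textrm{loc}}([0,\infty);H^1)$.
We compute with these approximations, which are smooth in space.
This only replaces $R$ by an orthogonal projection of $R$, which affects none
of the steps below, and the final bounds pass to the limit by lower
semicontinuity.
The one a priori estimate that we need is standard and makes no use of the
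rotation; for completeness it is proved in the Appendix.

\begin{lemma}\label{t:h2}
Suppose that $|\Delta f(t)|^2\le K_0$ for $t\ge T$.
There are $T_1(f,\omega(0);\mu)\ge T$ and $N(K_0;\mu)$, both independent of
$\eps$, such that $|\Delta\omega(t)|\le N$ for all $t\ge T_1$.
\end{lemma}

Finally, let $\bar u$ be the average of $u$ over $\phi$, and let
$\tilde u:=u-\bar u$ be its non-zonal part.
Let $\dphii$ be the operator that divides the Fourier mode $\ex^{\im m\phi}$
by $\im m$ if $m\ne0$ and removes it if $m=0$.
The maps $u\mapsto\bar u$, $u\mapsto\tilde u$ and $\dphii$ commute with
$\Delta$ and have norm at most one on $L^2$.
From the definitions and \eqref{q:jac},
\begin{equation}\label{q:zonal}
   \dy_\phi\dphii u = \dphii\dy_\phi u = \tilde u
   \qquad\textrm{and}\qquad
   \dy(u,\bar w) = \dy_\phi u\,\dy_z\bar w.
\end{equation}

% ===========================================================================

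\section{$L^2$ Estimate for the Non-zonal Vorticity}\label{s:l2}

The enstrophy balance shows which correction to look for.
Take the inner product of \eqref{q:vort} with $\wt$.
The Coriolis term drops out, as $(\dy_\phi\psi,\wt)=(\dy_\phi\psi,\omega)=0$,
and so does $(\dy(\psi,\wt),\wt)$.
Since $(f,\wt)=(\Delta f,\tilde\psi)$, we obtain from \eqref{q:zonal}
\begin{equation}\label{q:ens}
   \frac12\ddt|\wt|^2 + \mu\,|\gb\wt|^2
	= (\Delta f,\dphii\dy_\phi\psi)
	- \int_{S^2} \wt\,\dy_\phi\psi\,\dy_z\wb \dA.
\end{equation}
Both terms on the right contain $\dy_\phi\psi$, which by \eqref{q:vort} is the
direction in which the Coriolis force moves $\omega$.
We therefore want a functional whose derivative in this direction is the
right-hand side of \eqref{q:ens}.
Put
\begin{equation}\label{q:F}
   F(\omega) := (\Delta f,\dphii\omega)
	- \frac12\int_{S^2} \wt^2\,\dy_z\wb \dA.
\end{equation}
Its derivative in a direction $h$, with $f$ held fixed, is
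\begin{equation}\label{q:dF}
   F'(\omega)h = (\Delta f,\dphii h)
	- \int_{S^2} \wt\,\tilde h\,\dy_z\wb \dA
	- \frac12\int_{S^2} \wt^2\,\dy_z\bar h \dA.
\end{equation}

\begin{lemma}\label{t:F}
Let $\omega$ and $h$ be smooth and of mean zero, and let $f\in H^2$.
Then $F'(\omega)\,\dy_\phi\psi$ equals the right-hand side of \eqref{q:ens}.
Moreover, with $Q:=|\Delta f|+c\,|\Delta\omega|^2$,
\begin{equation}\label{q:Fbd}
   |F'(\omega)h| \le Q\,|h|
   \qquad\textrm{and}\qquad
   |F(\omega)| \le Q\,|\omega|.
\end{equation}
\end{lemma}

\begin{proof}
For $h=\dy_\phi\psi$ we have $\bar h=0$ and $\tilde h=h$, so the first claim
is \eqref{q:dF}.
For the bounds, let $\eta:=\dphii\omega$.
By \eqref{q:zonal}, the two integrals in \eqref{q:dF} are
\[
   (\dy(\eta,\wb),\tilde h)
   \qquad\textrm{and}\qquad
   (\dy(\eta,\bar h),\wt) = -(\dy(\eta,\wt),\bar h),
\]
and by \eqref{q:jacbd} each is at most $c\,|\Delta\omega|^2|h|$ in modulus.
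The integral in \eqref{q:F} is the case $h=\omega$.
\end{proof}

We can now prove the main result of \cite{dw:sphere}, where $|\Delta f|$ is
written $|\gb^2f|$.

\begin{theorem}\label{t:main}
Suppose that, for some $T\ge0$ and $K_0<\infty$,
\begin{equation}\label{q:hyp}
   |\Delta f(t)|^2 + \int_t^{t+1} |\dy_\tau f|^2 \dtau \le K_0
   \qquad\textrm{for all } t\ge T.
\end{equation}
Then there is a constant $M_0(K_0;\mu)$ such that, for every $\eps>0$ and
every $t\ge T_0$,
\begin{equation}\label{q:result}
   \sup_{\tau\ge T_0}\,|\wt(\tau)|^2
	+ \mu\int_t^{t+1} |\gb\wt(\tau)|^2 \dtau \le \eps M_0,
\end{equation}
where $T_0:=T_1+(4\mu)^{-1}\log\max\{1,1/\eps\}$ and $T_1$ is given by
Lemma~\ref{t:h2}.
\end{theorem}

\begin{proof}
Let $t\ge T_1$, and let $C$ denote constants depending only on $K_0$ and $\mu$.
The chain rule and \eqref{q:vort} give
\[
   \ddt F(\omega) = (\dy_tf,\dphii\Delta\omega) + F'(\omega)R
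	- \frac2\eps\,F'(\omega)\,\dy_\phi\psi.
\]
Multiply this by $\eps$ and add twice \eqref{q:ens}.
By Lemma~\ref{t:F} the terms in $\dy_\phi\psi$ cancel, so the corrected
enstrophy $E:=|\wt|^2+\eps F(\omega)$ satisfies
\begin{equation}\label{q:main}
   \ddt E + 2\mu\,|\gb\wt|^2
	= \eps\,\bigl\{ (\dy_tf,\dphii\Delta\omega) + F'(\omega)R \bigr\}.
\end{equation}
Lemma~\ref{t:h2} and \eqref{q:jacbd} show that $Q\le C$ and $|R|\le C$.
Hence $|F(\omega)|\le C$ and $|F'(\omega)R|\le C$ by \eqref{q:Fbd}, and
\begin{equation}\label{q:ineq}
   \ddt E + 2\mu\,|\gb\wt|^2 \le \eps C\,\bigl(1+|\dy_tf|^2\bigr),
   \qquad
   \bigl|E-|\wt|^2\bigr| \le \eps C.
\end{equation}

With $\nu:=4\mu$, the Poincar\'e inequality gives
$2\mu\,|\gb\wt|^2\ge\nu E-\eps C$.
By Gronwall's inequality,
\[
   E(t) \le \ex^{-\nu(t-T_1)}E(T_1)
	+ \eps C\int_{T_1}^t \ex^{\nu(\tau-t)}\bigl(1+|\dy_\tau f|^2\bigr)\dtau.
\]
Cutting $[T_1,t]$ into unit intervals and using \eqref{q:hyp}, we bound the
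integral by $(1+K_0)/(1-\ex^{-\nu})$.
Also $E(T_1)\le C(1+\eps)$, and $\ex^{-\nu(t-T_1)}\le\min\{1,\eps\}$ once
$t\ge T_0$.
Thus $|\wt(t)|^2\le\eps C$ for all $t\ge T_0$.
For such $t$, integrating \eqref{q:ineq} over $[t,t+1]$ yields
\[
   2\mu\int_t^{t+1} |\gb\wt|^2 \dtau \le |\wt(t)|^2 + \eps C \le \eps C,
\]
and \eqref{q:result} follows.
\end{proof}

The waiting time $T_0$ depends on $\eps$ in \cite{dw:sphere} as well, although
the notation there does not display this.
The dependence cannot be avoided.
For $f=0$, the Rossby wave $\omega=\ex^{-2\mu t}\sin\theta\cos(\phi+t/\eps)$
solves \eqref{q:vort} and has $|\wt(t)|^2=\ex^{-4\mu t}|\omega(0)|^2$ for
every $\eps$, so even the coefficient of the logarithm in $T_0$ is optimal.

To see the link with pseudomomentum, let $\bar q:=\wb+2z/\eps$ be the zonal
mean of the absolute vorticity.
Apart from its forcing term, $E$ consists of the first two terms in the formal
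expansion of $(2/\eps)\int\wt^2/\dy_z\bar q\dA$ in powers of $\eps$.
Truncating the expansion spares us any assumption on the sign of
$\dy_z\bar q$.

% ===========================================================================

\appendix\section{Proof of Lemma~\ref{t:h2}}

\begin{proof}
As before, $C$ depends only on $K_0$ and $\mu$.
The inner product of \eqref{q:vort} with $\omega$, together with the Young and
Poincar\'e inequalities, gives
\[
   \ddt|\omega|^2 + 2\mu\,|\omega|^2 \le \mu^{-1}|f|_{H^{-1}}^2.
\]
Hence there is a time $T_*(f,\omega(0);\mu)\ge T$, independent of $\eps$ and of
the Galerkin truncation, after which $|\omega|^2\le1+K_0/\mu^2$.

Let $t\ge T_*$ and $y:=|\omega|_{H^3}$.
By interpolation, $|\omega|_{H^s}\le|\omega|^{1-s/3}y^{s/3}\le Cy^{s/3}$ for
$0\le s\le3$.
The Leibniz rule, H\"older's inequality and \eqref{q:sob} then give
\[\begin{aligned}
   |\gb\dy(\psi,\omega)|
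	&\le c\,|\gb^2\psi|_{L^4}|\gb\omega|_{L^4}
	+ c\,|\gb\psi|_{L^4}|\gb^2\omega|_{L^4}\\
	&\le c\,|\omega|_{H^{1/2}}|\omega|_{H^{3/2}}
	+ c\,|\omega|\,|\omega|_{H^{5/2}}
	\le C\bigl(y^{2/3}+y^{5/6}\bigr).
\end{aligned}\]
Taking the inner product of \eqref{q:vort} with $\Delta^2\omega$ and using
Young's inequality, we find
\[
   \frac12\ddt|\Delta\omega|^2 + \mu y^2
	\le \bigl(|\gb f|+|\gb\dy(\psi,\omega)|\bigr)\,y
	\le \frac\mu2\,y^2 + C.
\]
Now fix $t_0\ge T_*$ and let $\sigma:=t-t_0\in[0,1]$.
Since $|\Delta\omega|^2\le Cy^{4/3}$,
\[
   \ddt\bigl(\sigma^3|\Delta\omega|^2\bigr)
	\le C\,(\sigma^3y^2)^{2/3} - \mu\,\sigma^3y^2 + C \le C.
\]
Integration over $0\le\sigma\le1$ gives $|\Delta\omega(t_0+1)|^2\le C$,
which is the Lemma with $T_1:=T_*+1$.
\end{proof}

% ===========================================================================

\end{document}
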